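\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper,margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}

\title{Correlation Inequalities in Second Order Free Probability}
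\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sign of the correlations between convex spectral statistics of large sums of randomly rotated Hermitian matrices. The limiting covariance of $\Tr f$ and $\Tr g$ is the integral of $f''(s)g''(t)$ against a positive measure. This holds for arbitrary compactly supported spectral distributions, for any number of summands, and for two different partial sums. As a consequence, the sums of the largest eigenvalues in the randomized Horn problem are asymptotically associated. The same representation holds for the logarithms of the singular values of products. More generally, it is preserved by second order free convolution. The proof uses the Boolean cumulants of the summands to build a semicircular block operator, in which the positivity follows from the spectral theorem.
\end{abstract}

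\keywords{Second order freeness, Boolean cumulants, correlation inequalities, Horn's problem}
\subjclass[2020]{Primary: 46L54. Secondary: 60B20, 60E15.}

\maketitle

\section{Introduction}

\subsection{Outline}

The spectral distribution of a sum of large, independently rotated Hermitian matrices is described by free convolution. Its fluctuations are Gaussian. Their covariance was computed by Pastur and Vasilchuk \cite{PV}, and the underlying structure is the second order freeness of Mingo, \'Sniady and Speicher \cite{MSS}, see also \cite{CMSS,MS}. A second order $R$-transform for products was studied recently in \cite{ALS}.

These formulas give the covariance as a power series or a contour integral, and they do not show its sign when the two test functions differ. In the first order theory, a Cauchy transform is represented by a positive measure, and free convolution preserves this property. In the second order theory, Diaz and Mingo \cite{DM} represented the covariance by a function of bounded Fr\'echet variation, without information on the sign. This leaves the problem of finding a \emph{positive} representation which is stable under second order free convolution. For matrices it is the problem of finding a correlation inequality for randomly rotated sums.

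Two such inequalities are known for other models. The ordered eigenvalues of an invariant ensemble with potential have a multivariate totally positive density, so increasing statistics are positively correlated \cite{KR}. On Gaussian space, two convex functions are positively correlated if one of them has centered gradient, by a theorem of Hu \cite{Hu}. Neither applies to matrices with prescribed eigenvalues. We solve the problem in the large $N$ limit. To our knowledge the inequality below is new, and we have not seen it conjectured in print.

\begin{assumption}\label{ass}
For $i=1,\dots,d$ let $A_i=A_i^{(N)}$ be deterministic Hermitian $N\times N$ matrices with $\|A_i\|\le C_0$, whose spectral distributions converge weakly to $\mu_i$. Let $U_1,\dots,U_d$ be independent Haar unitaries and $X_i=U_iA_iU_i^*$. For a nonempty set $I\subseteq\{1,\dots,d\}$ put $X_I=\sum_{i\in I}X_i$. We write $\mu_I$ for the free convolution of the $\mu_i$ with $i\in I$, and $\Delta_I$ for the convex hull of its support.
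\end{assumption}

\begin{theorem}[Positive representation of the covariance]\label{thm:main}
For all $I,J$ there is a unique finite positive measure $\Lambda_{I,J}$ on $\Delta_I\times\Delta_J$ such that
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\Cov\bigl(\Tr f(X_I),\Tr g(X_J)\bigr)=\iint f''(s)\,g''(t)\,d\Lambda_{I,J}(s,t)
\end{equation}
for all $f,g\in C^2(\R)$. Its total mass is
\begin{equation}\label{eq:mass}
\sum_{i<j,\ i,j\in I\cap J}\Var(\mu_i)\Var(\mu_j).
\end{equation}
If some summands of $X_J$ are replaced by independent copies, then the corresponding measure is dominated by $\Lambda_{I,J}$.
\end{theorem}

The measures $\mu_i$ may have atoms, gaps and singular parts. The proof has three steps.
\begin{enumerate}[(i)]
\item Write the covariance as the logarithm of a finite determinant, whose entries are integrals against the measures representing the Boolean cumulants of the $\mu_i$.
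\item Take these measures as the spectra of the diagonal blocks of a semicircular block operator. The subordination equations of the free sum are the Schwinger--Dyson equations of this operator.
\item Differentiate the logarithm of the determinant with respect to the correlation between two such operators. The derivative is a product of two double Cauchy transforms of positive measures.
\end{enumerate}

Consequences and the multiplicative version are stated next. Section~\ref{sec:prelim} collects the tools. Step (i) is carried out in Section~\ref{sec:fluct}, and steps (ii) and (iii) in Section~\ref{sec:model}. In Section~\ref{sec:stable} we show that positivity is preserved by second order free sums and products. Section~\ref{sec:matrices} deduces the statements on random matrices, and Section~\ref{sec:examples} contains examples.

\subsection{Horn's problem and products}

Let $\lambda_1(X)\ge\dots\ge\lambda_N(X)$ denote the eigenvalues of $X$. By a \emph{convex statistic} we mean a sequence of random variables of one of the forms
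\[
\Tr f(X_I)\qquad\text{or}\qquad \lambda_1(X_I)+\dots+\lambda_{k_N}(X_I),
\]
where $f:\R\to\R$ is convex and $k_N/N$ converges. No smoothness is required.

\begin{theorem}[Association of convex statistics]\label{thm:assoc}
Every finite family of centered convex statistics converges in distribution, together with its covariance matrix, to a Gaussian vector $\Gamma$ whose covariances are all nonnegative. Consequently $\Cov(F_1(\Gamma),F_2(\Gamma))\ge0$ for all bounded measurable functions $F_1,F_2$ which increase in each coordinate.
\end{theorem}

\begin{theorem}[Products]\label{thm:prod}
Let $B_1,\dots,B_d$ be deterministic $N\times N$ matrices with $\|B_i\|\le C_0$ and $\|B_i^{-1}\|\le C_0$, whose singular value distributions converge. Put $\Pi=B_1U_1B_2\cdots U_{d-1}B_d$ and $H=\log(\Pi^*\Pi)$. There is a finite positive measure $\Lambda$ with compact support in $\R^2$ such that
\[
\lim_{N\to\infty}\Cov\bigl(\Tr f(H),\Tr g(H)\bigr)=\iint f''(s)\,g''(t)\,d\Lambda(s,t),\qquad f,g\in C^2(\R).
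\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item[]
\item If $|f''|\le g''$ on $\Delta_I$, then the limiting variance of $\Tr f(X_I)$ is at most that of $\Tr g(X_I)$. In particular, for two summands,
\[
\lim_{N\to\infty}\Var\Tr f(X_1+X_2)\le\Var(\mu_1)\Var(\mu_2)\max_{\Delta_{\{1,2\}}}|f''|^2.
\]
Equality holds for quadratic $f$, so the constant is optimal for every pair $\mu_1,\mu_2$.
\item There is no analogue for increasing functions. The trace of $X_I$ is deterministic, and adding a linear term makes any smooth function increasing on a bounded interval. Section~\ref{ssec:necessary} shows that convexity is necessary.
\item All the results are asymptotic. We do not know whether the covariance of convex statistics is nonnegative for each fixed $N$.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Second order freeness}

A \emph{second order probability space} $(\cA,\varphi,\varphi_2)$ consists of a unital algebra, a unital trace $\varphi$, and a symmetric bilinear form $\varphi_2$ which is tracial in each argument and vanishes if one argument is a scalar. A tuple of elements taken from subalgebras $\cA_1,\dots,\cA_d$ is \emph{cyclically alternating} if it has length one, or if cyclically adjacent entries come from different subalgebras.

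\begin{definition}[\cite{MSS}]\label{def:sof}
The subalgebras are \emph{free of second order} if they are free with respect to $\varphi$ and the following holds. For centered, cyclically alternating tuples $(u_1,\dots,u_m)$ and $(v_1,\dots,v_n)$, the number $\varphi_2(u_1\cdots u_m,v_n\cdots v_1)$
\begin{enumerate}[(i)]
\item vanishes if $m\ne n$;
\item vanishes if $m=n=1$ and $u_1,v_1$ come from different subalgebras;
\item equals $\sum_{k=0}^{m-1}\prod_{l=1}^m\varphi(u_lv_{l+k})$ if $m=n\ge2$, with indices modulo $m$.
\end{enumerate}
\end{definition}

A family of random matrices has the \emph{second order limit distribution} $(\varphi,\varphi_2)$ if, for all polynomials $P,Q$ in the family, $N^{-1}\E\Tr P\to\varphi(P)$ and $\Cov(\Tr P,\Tr Q)\to\varphi_2(P,Q)$, and all joint cumulants of three or more traces tend to zero. Here the covariance is bilinear. We use the following theorem of \cite{MSS}, see also \cite{CMSS} and \cite[Chapter~5]{MS}.

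\begin{theorem}\label{thm:MSS}
Consider finitely many independent sequences of Hermitian random matrices, each with a second order limit distribution. If all but at most one are unitarily invariant, then they have a joint second order limit distribution, in which they are free of second order.
\end{theorem}

\begin{notation}
We work with formal series in $z^{-1}$ and $w^{-1}$, and apply functionals coefficientwise. For $a,b\in\cA$ put
\[
C_{a,b}(z,w)=\varphi_2\bigl(\log(1-a/z),\log(1-b/w)\bigr)=\sum_{m,n\ge1}\frac{\varphi_2(a^m,b^n)}{mn\,z^mw^n}.
\]
Thus $\partial_z\partial_wC_{a,a}$ is the second order Cauchy transform of $a$. We write $u\equiv v$ if every coefficient of $u-v$ is a sum of a scalar and of commutators. Congruent series can be exchanged inside $\varphi_2$.
\end{notation}

If $u$ and $v$ are series in $z^{-1}$ with constant term $1$, then
\begin{equation}\label{eq:log}
\log(uv)\equiv\log u+\log v,
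\end{equation}
because $\partial_z\log u\equiv u^{-1}\partial_zu$. For matrices over $\cA$ the same holds after summing the diagonal entries.

\subsection{Boolean cumulants and subordination}

Let $\mu$ be a compactly supported probability measure with mean $m$ and Cauchy transform $G$. Its Boolean cumulants $\beta_n$ \cite{SW} are the coefficients of
\begin{equation}\label{eq:K}
K(z)=z-\frac1{G(z)}=\sum_{n\ge1}\beta_nz^{1-n}=m+\int\frac{d\sigma(u)}{z-u}.
\end{equation}
Here $\sigma$ is a positive measure of mass $\Var(\mu)$, supported in the convex hull of the support of $\mu$, see \cite{Maa}. For $\mu_i$ we write $K_i,m_i,\sigma_i$.

For a nonempty index set $I$, the system
\begin{equation}\label{eq:sub}
k_i=K_i(\omega_i),\qquad\omega_i=z-\sum_{l\in I\setminus\{i\}}k_l,\qquad i\in I,
\end{equation}
determines series $k_i\in\C[[z^{-1}]]$ uniquely, one coefficient at a time. These are the subordination equations \cite{BB}; their formal version in terms of Boolean cumulants is the scalar case of the system in \cite{LS}. If $\mu_1,\mu_2$ have compact support in $(0,\infty)$, then the multiplicative system
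\begin{equation}\label{eq:subprod}
k_i=K_i(\omega_i),\qquad\omega_1=z/k_2,\qquad\omega_2=z/k_1
\end{equation}
likewise has a unique solution with $k_i=m_i+O(z^{-1})$. We only use these equations, and no analytic theory of subordination.

\subsection{Two cones of power series}

\begin{definition}
For $k=1,2$ and $\rho>0$ let $\cP_k(\rho)$ be the set of series
\[
\iint\frac{d\pi(s,t)}{(z-s)^k(w-t)^k},
\]
where $\pi$ is a finite positive measure on $[-\rho,\rho]^2$. Let $\cP_k=\bigcup_\rho\cP_k(\rho)$. We write $\cP_k^+(\rho)$ and $\cP_k^+$ if $\pi$ is moreover supported in $[0,\infty)^2$.
\end{definition}

The series determines the moments of $\pi$, and hence $\pi$. Since $\partial_s^2\log(1-s/z)=-(z-s)^{-2}$, we have $C_{a,b}\in\cP_2$ with measure $\Lambda$ if and only if
\begin{equation}\label{eq:poly}
\varphi_2(f(a),g(b))=\iint f''(s)\,g''(t)\,d\Lambda(s,t)
\end{equation}
for all polynomials $f,g$. In the same way, $C_{a,b}\in zw\,\cP_2^+$ with measure $\Lambda$ means that
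\begin{equation}\label{eq:polyprod}
\varphi_2(f(a),g(b))=\iint(sf'(s))'\,(tg'(t))'\,d\Lambda(s,t).
\end{equation}

\begin{lemma}\label{lem:cones}
\begin{enumerate}[(i)]
\item[]
\item The convex cones $\cP_k(\rho)$ and $\cP_k^+(\rho)$ are closed under coefficientwise limits. Hence they are closed under integration of coefficientwise continuous families against finite positive measures on compact sets.
\item $\cP_1(\rho)\,\cP_1(\rho)\subseteq\cP_2(\rho)$ and $\cP_1^+(\rho)\,\cP_1^+(\rho)\subseteq\cP_2^+(\rho)$.
\item Let $g$ be the Cauchy transform of a positive measure $\nu$ of mass $v$ on $[-\rho,\rho]$, and let $c\in\R$. Then $(z-c-g(z))^{-1}$ is the Cauchy transform of a probability measure on $[-\rho',\rho']$, where $\rho'=\max(\rho,|c|)+\sqrt v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The mass of $\pi$ is the leading coefficient of the series, so weak compactness applies. Integrals are limits of Riemann sums.

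(ii) Apply in each variable the identity
\[
\frac1{(z-s)(z-s')}=\int_0^1\frac{d\alpha}{(z-\alpha s-(1-\alpha)s')^2}.
\]

(iii) Let $\xi$ be the constant function $1$ in $L^2(\nu)$, and let $D$ be multiplication by the variable. By the Schur complement formula, the required measure is the spectral measure of $\left[\begin{smallmatrix}c&\xi^*\\ \xi&D\end{smallmatrix}\right]$ on $\C\oplus L^2(\nu)$ in the vector $(1,0)$.
\end{proof}

Soong \cite{Soo} uses the product rule in (ii), in one variable, to show that free convolution preserves higher order convex orders.

\section{Fluctuations in terms of Boolean cumulants}\label{sec:fluct}

In this section $a_1,\dots,a_d$ are free of second order and have compactly supported distributions $\mu_1,\dots,\mu_d$. We put $a_I=\sum_{i\in I}a_i$. A tilde marks a series in the variable $w$. We factor resolvents through centered resolvents, as Haagerup \cite{Haa} and Lehner \cite{Leh} do in the first order theory.

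\begin{lemma}\label{lem:T}
Let $\omega_i=cz+O(1)$ and $\tilde\omega_i=\tilde cw+O(1)$ be formal series with $c\tilde c\neq0$. Put
\[
T_i=(a_i-K_i(\omega_i))(\omega_i-a_i)^{-1},
\]
and define $\tilde T_i$ in the same way from $\tilde\omega_i$. Then $\varphi(T_i)=\varphi(\tilde T_i)=0$ and
\begin{equation}\label{eq:x}
x_i:=\varphi(T_i\tilde T_i)=\int\frac{d\sigma_i(u)}{(\omega_i-u)(\tilde\omega_i-u)}.
\end{equation}
\end{lemma}

\begin{proof}
By substitution it suffices to treat $\omega_i=z$ and $\tilde\omega_i=w$, with $z,w$ large. Drop the index and put $F=1/G$. Then $T=F(z)(z-a)^{-1}-1$ is centered, and
\[
\varphi(T\tilde T)=F(z)F(w)\frac{G(z)-G(w)}{w-z}-1=\frac{K(z)-K(w)}{w-z}.
\]
Now use \eqref{eq:K}.
\end{proof}

\begin{proposition}\label{prop:sum}
Let $\omega_i(z)$ solve \eqref{eq:sub} for $I$, and let $\tilde\omega_i(w)$ solve it for $J$. Put $L=I\cap J$ and $\mathbf x=\diag(x_i)_{i\in L}$. Let $E_L$ be the $L\times L$ matrix with zeros on the diagonal and ones elsewhere. Then
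\begin{equation}\label{eq:covsum}
C_{a_I,a_J}(z,w)=\sum_{i\in L}C_{a_i,a_i}(\omega_i,\tilde\omega_i)-\log\det(1-\mathbf xE_L).
\end{equation}
\end{proposition}

\begin{proof}
Put $F=z-\sum_{i\in I}k_i$. Then $F=\omega_i-k_i$ for every $i\in I$, and therefore
\[
1+T_i=F(\omega_i-a_i)^{-1},\qquad 1-\sum_{i\in I}T_i(1+T_i)^{-1}=\frac{z-a_I}F.
\]
Let $\mathbf T=\diag(T_i)_{i\in I}$ and let $e$ be the column of ones. Since $E_I=ee^t-1$,
\[
1-E_I\mathbf T=\bigl(1-ee^t\mathbf T(1+\mathbf T)^{-1}\bigr)(1+\mathbf T).
\]
Take logarithms, sum the diagonal entries and use \eqref{eq:log}. Modulo commutators, the first factor on the right contributes $\log(1-\sum_iT_i(1+T_i)^{-1})$. We obtain
\[
\log(1-a_I/z)\equiv\sum_{i\in I}\log(1-a_i/\omega_i)-\sum_{m\ge2}\frac1m\sum_{i_1\ne i_2\ne\dots\ne i_m\ne i_1}T_{i_1}\cdots T_{i_m},
\]
with indices in $I$. There is a corresponding expansion for $a_J$.

Pair the two expansions by Definition~\ref{def:sof}. The terms in a single variable give the sum in \eqref{eq:covsum}, and words of different lengths give zero. Consider words of length $m\ge2$. We have $\varphi(T_i\tilde T_j)=\delta_{ij}x_i$. So the first word must have all its indices in $L$, and for each of the $m$ rotations exactly one second word matches it. The contribution of length $m$ is therefore
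\[
\frac1m\sum_{i_1\ne i_2\ne\dots\ne i_m\ne i_1}x_{i_1}\cdots x_{i_m}=\frac1m\Tr(\mathbf xE_L)^m.
\]
Since $\Tr(\mathbf xE_L)=0$, these contributions add up to $-\log\det(1-\mathbf xE_L)$.
\end{proof}

For $I=J=\{1,2\}$ this is a form of the known covariance formula \cite{PV,CMSS}. For the product formula which follows, compare \cite{ALS}.

\begin{proposition}\label{prop:prod}
Suppose that $\mu_1,\mu_2$ have compact support in $(0,\infty)$. Let $\omega_1,\omega_2$ solve \eqref{eq:subprod} and put $\eta=\omega_1\omega_2/z$. Then
\begin{equation}\label{eq:covprod}
C_{a_1a_2,a_1a_2}(z,w)=\sum_{i=1}^2C_{a_i,a_i}(\omega_i,\tilde\omega_i)-\log(1-\eta\tilde\eta\,x_1x_2).
\end{equation}
\end{proposition}

\begin{proof}
We have $\eta k_i=\omega_i$ and $\eta k_1k_2=z$. Multiplying out gives
\[
(\omega_1-a_1)(\omega_2-a_2)-\eta(a_1-k_1)(a_2-k_2)=(\eta-1)(z-a_1a_2).
\]
After division by $\omega_1\omega_2=\eta z$ this reads
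\[
(1-a_1/\omega_1)(1-\eta T_1T_2)(1-a_2/\omega_2)=(1-1/\eta)(1-a_1a_2/z).
\]
Every factor has constant term $1$. By \eqref{eq:log},
\[
\log(1-a_1a_2/z)\equiv\sum_{i=1}^2\log(1-a_i/\omega_i)-\sum_{m\ge1}\frac{\eta^m}m(T_1T_2)^m.
\]
Definition~\ref{def:sof} gives $\varphi_2((T_1T_2)^m,(\tilde T_1\tilde T_2)^n)=\delta_{mn}\,m(x_1x_2)^m$, since $m$ of the $2m$ rotations match. Summation gives \eqref{eq:covprod}.
\end{proof}

\begin{remark}
Positivity cannot be checked term by term. A nonzero element of $\cP_2$ has a positive coefficient of $z^{-2}w^{-2}$. So in $-\log(1-x_1x_2)=\sum_m(x_1x_2)^m/m$ no nonzero term after the first belongs to $\cP_2$. The next section provides a resummation.
\end{remark}

\section{A semicircular model}\label{sec:model}

\begin{notation}\label{not:model}
For $i=1,\dots,d$ let $\cD_i$ be a von Neumann algebra, possibly zero, with a faithful normal finite trace $\tr$, not necessarily normalized. Fix positive elements $b_i\in\cD_i$. Fix also index sets $I,J$ and selfadjoint elements $D_i\in\cD_i$ for $i\in I$ and $\tilde D_i\in\cD_i$ for $i\in J$. The equations
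\begin{equation}\label{eq:dyson}
g_i=\tr(b_ir_i),\qquad r_i=\Bigl(z-D_i-b_i\sum_{l\in I\setminus\{i\}}g_l\Bigr)^{-1},\qquad i\in I,
\end{equation}
with inverses taken over $\cD_i$, determine series $g_i\in z^{-1}\C[[z^{-1}]]$ uniquely, one coefficient at a time. Define $\tilde g_i(w)$ and $\tilde r_i(w)$ in the same way from $J$ and the $\tilde D_i$. With $L=I\cap J$ put
\[
y_i=\tr(b_ir_ib_i\tilde r_i),\qquad\mathbf y=\diag(y_i)_{i\in L}.
\]
For $\theta\in[0,1]^L$ let $\Theta$ be the matrix with zero diagonal and entries $\theta_i\theta_j$ elsewhere. Put
\[
M(\theta)=(1-\mathbf y\Theta)^{-1}\mathbf y,\qquad\Psi(\theta)=-\log\det(1-\mathbf y\Theta).
\]
The matrix $M(\theta)$ is symmetric.
\end{notation}

\begin{proposition}\label{prop:model}
There is a number $\rho$, independent of $\theta$, with the following properties.
\begin{enumerate}[(i)]
\item Each $g_i$ and each $\tilde g_i$ is the Cauchy transform of a finite positive measure on $[-\rho,\rho]$.
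\item For every $\alpha\in\R^L$ we have $\sum_{i,j}\alpha_i\alpha_jM_{ij}(\theta)\in\cP_1(\rho)$. In particular $y_i=M_{ii}(0)\in\cP_1(\rho)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cD=\bigoplus_i\cD_i$ and $\kappa=\tr(1)$. We may assume $\kappa>0$. Adjoin freely to $(\cD,\kappa^{-1}\tr)$ a free family of centered semicircular elements of variance $\kappa$, with two members $S_{ij}=S_{ji}$ and $S'_{ij}=S'_{ji}$ for each pair $i\ne j$. We write $\tr$ also for $\kappa$ times the free product trace. The Schwinger--Dyson equation for semicircular elements \cite{Voi} then reads
\begin{equation}\label{eq:SD}
\tr(S_{il}P)=(\tr\otimes\tr)(\partial_{il}P).
\end{equation}
Here $P$ is a polynomial in the semicircular elements with coefficients in $\cD$, and $\partial_{il}$ is the free difference quotient in $S_{il}$.

Set $\theta_i=0$ for $i\notin L$, and put $\tilde S_{ij}=\theta_i\theta_jS_{ij}+(1-\theta_i^2\theta_j^2)^{1/2}S_{ij}'$. With $e_i=b_i^{1/2}$ define the selfadjoint operators
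\[
Y=\sum_{i\in I}D_i+\sum_{\substack{i,j\in I\\ i\ne j}}e_iS_{ij}e_j,\qquad
\tilde Y=\sum_{i\in J}\tilde D_i+\sum_{\substack{i,j\in J\\ i\ne j}}e_i\tilde S_{ij}e_j.
\]
Their norms are bounded by a number $\rho$ independent of $\theta$. Let $R=(z-Y)^{-1}$ and $\tilde R=(w-\tilde Y)^{-1}$. For distinct $i,l\in I$,
\[
\partial_{il}R=Re_l\otimes e_iR+Re_i\otimes e_lR,\qquad
\partial_{il}\tilde R=\theta_i\theta_l\bigl(\tilde Re_l\otimes e_i\tilde R+\tilde Re_i\otimes e_l\tilde R\bigr).
\]
The second summands will never contribute, because $e_ie_l=0$ and hence $\tr(e_lPe_i)=0$ for every $P$. For $i\in I$ and $c\in\cD_i$, the identity $(z-Y)R=1$ gives
\begin{equation}\label{eq:res}
c(z-D_i)R=c+\sum_{l\in I\setminus\{i\}}ce_iS_{il}e_lR.
\end{equation}
By linearity we may also let $c$ be a series over $\cD_i$.

(i) By \eqref{eq:SD} we have $\tr(S_{il}e_lRce_i)=\tr(b_lR)\tr(cb_iR)$. So the trace of \eqref{eq:res} is
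\[
\tr\Bigl(c\Bigl(z-D_i-b_i\sum_{l\in I\setminus\{i\}}\tr(b_lR)\Bigr)R\Bigr)=\tr(c).
\]
Multiply $c$ on the right by the inverse of the inner bracket. It follows that the series $\tr(b_iR)$ solve \eqref{eq:dyson}. By uniqueness,
\begin{equation}\label{eq:one}
g_i=\tr(b_iR),\qquad\tr(cR)=\tr(cr_i)\quad\text{for }c\in\cD_i.
\end{equation}
The same holds with tildes. This proves (i), since $b_i\ge0$.

(ii) For $i,j\in L$ put $W_{ij}=\tr(b_iRb_j\tilde R)$. By \eqref{eq:SD} and the Leibniz rule,
\[
\tr(S_{il}e_lRb_j\tilde Rce_i)=g_l\tr(cb_iRb_j\tilde R)+\theta_i\theta_lW_{lj}\tr(cb_i\tilde R),
\]
where the last term is absent for $l\notin L$. Multiply \eqref{eq:res} on the right by $b_j\tilde R$ and take the trace. Since $cb_j=\delta_{ij}cb_i$, we get
\[
\tr(cr_i^{-1}Rb_j\tilde R)=\tr(cb_i\tilde R)\Bigl(\delta_{ij}+\sum_{l\in L}\Theta_{il}W_{lj}\Bigr).
\]
Choose $c=b_ir_i$. The left side becomes $W_{ij}$, and $\tr(cb_i\tilde R)=y_i$ by \eqref{eq:one}. Hence $W=\mathbf y(1+\Theta W)$, that is, $W=M(\theta)$.

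For $b=\sum_i\alpha_ib_i$ we conclude that
\[
\sum_{i,j}\alpha_i\alpha_jM_{ij}(\theta)=\tr\bigl(b(z-Y)^{-1}b(w-\tilde Y)^{-1}\bigr).
\]
Left multiplication by $Y$ and right multiplication by $\tilde Y$ are commuting selfadjoint operators on $L^2(\tr)$. Since $b=b^*$, the last expression is the double Cauchy transform of their joint spectral measure in the vector $b$.
\end{proof}

\begin{corollary}\label{cor:det}
For every $i\in L$,
\begin{equation}\label{eq:deriv}
\frac{\partial\Psi}{\partial\theta_i}=2\theta_i\,y_i\sum_{j,l\ne i}\theta_j\theta_lM_{lj}(\theta).
\end{equation}
Consequently $\Psi(\theta')-\Psi(\theta)\in\cP_2$ whenever $\theta\le\theta'$ coordinatewise. In particular $-\log\det(1-\mathbf yE_L)\in\cP_2$.
\end{corollary}

\begin{proof}
We have $\partial\Psi/\partial\theta_i=\Tr(M\,\partial\Theta/\partial\theta_i)=2\sum_{j\ne i}\theta_jM_{ij}$. For $j\ne i$ the relation $M=\mathbf y+\mathbf y\Theta M$ gives $M_{ij}=y_i\theta_i\sum_{l\ne i}\theta_lM_{lj}$. This proves \eqref{eq:deriv}.

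By Proposition~\ref{prop:model}(ii), both $y_i$ and the double sum in \eqref{eq:deriv} lie in $\cP_1(\rho)$. So the derivative lies in $\cP_2(\rho)$ by Lemma~\ref{lem:cones}(ii). Its coefficients are polynomials in $\theta$, and we may integrate along the segment from $\theta$ to $\theta'$ by Lemma~\ref{lem:cones}(i). For the last claim take $\theta=0$ and $\theta'=(1,\dots,1)$.
\end{proof}

\begin{remark}
For identically distributed summands, the link between Boolean cumulants and semicircular perturbations goes back to Belinschi and Nica \cite{BN}. The operator $Y$ is the free analogue of a Gaussian block matrix; fluctuations of block matrices are studied in \cite{DMB}. The interpolation in $\theta$ is the usual Gaussian one, and \eqref{eq:deriv} plays the role of the product of two Hessians in Hu's inequality \cite{Hu}. We do not use results from these papers.
\end{remark}

\section{Positivity and second order free convolution}\label{sec:stable}

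\subsection{Sums}

\begin{theorem}\label{thm:addstable}
Let $a_1,\dots,a_d$ be free of second order, with compactly supported distributions. If $C_{a_i,a_i}\in\cP_2$ for every $i$, then $C_{a_I,a_J}\in\cP_2$ for all $I,J$.
\end{theorem}

\begin{proof}
In Notation~\ref{not:model} take $\cD_i=L^\infty(\sigma_i)$, with integration against $\sigma_i$ as the trace. Let $b_i$ be the unit of $\cD_i$. Writing $u$ for the coordinate function, put
\[
D_i=u+\sum_{l\in I\setminus\{i\}}m_l,\qquad\tilde D_i=u+\sum_{l\in J\setminus\{i\}}m_l.
\]
By \eqref{eq:K} and \eqref{eq:sub}, the solution of \eqref{eq:dyson} is $g_i=k_i-m_i$, with $r_i=(\omega_i-u)^{-1}$. Thus $y_i=x_i$ by \eqref{eq:x}. By Corollary~\ref{cor:det}, the determinant term in \eqref{eq:covsum} lies in $\cP_2$.

Let $\Lambda_i$ be the measure of $C_{a_i,a_i}$. The remaining terms of \eqref{eq:covsum} are
\[
C_{a_i,a_i}(\omega_i,\tilde\omega_i)=\iint\Bigl(\frac1{(\omega_i-s)(\tilde\omega_i-t)}\Bigr)^2d\Lambda_i(s,t).
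\]
We have $\omega_i=z-\sum_{l\in I\setminus\{i\}}(m_l+g_l)$. By Proposition~\ref{prop:model}(i) and Lemma~\ref{lem:cones}(iii), the expression in the large parentheses lies in $\cP_1(\rho')$, with one $\rho'$ for all $(s,t)$ in the support of $\Lambda_i$. Parts (ii) and (i) of that lemma finish the proof.
\end{proof}

\subsection{Products}

\begin{theorem}\label{thm:mulstable}
Let $a_1,a_2$ be free of second order, with distributions compactly supported in $(0,\infty)$. If $C_{a_i,a_i}\in zw\,\cP_2^+$ for $i=1,2$, then $C_{a_1a_2,a_1a_2}\in zw\,\cP_2^+$.
\end{theorem}

\begin{proof}
Put $c_i=K_i(0)=\bigl(\int s^{-1}d\mu_i(s)\bigr)^{-1}>0$. The measure $\sigma_i$ has compact support in $(0,\infty)$, and \eqref{eq:K} gives
\begin{equation}\label{eq:Kc}
K_i(\omega)-c_i=\int\frac{\omega\,d\sigma_i(u)}{u(\omega-u)}.
\end{equation}
We apply Section~\ref{sec:model} with $I=J=\{1,2\}$, in spectral variables $\zeta,\xi$ with $\zeta^2=z$ and $\xi^2=w$. Let $\cD_i=M_2(L^\infty(\sigma_i))$, with the trace $\int\Tr(\,\cdot\,)\,u^{-2}d\sigma_i(u)$. For $\{i,j\}=\{1,2\}$ put
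\[
b_i=\begin{bmatrix}u&0\\0&0\end{bmatrix},\qquad
D_i=\tilde D_i=\begin{bmatrix}0&\sqrt{c_ju}\\ \sqrt{c_ju}&0\end{bmatrix}.
\]
Let $k_i,\omega_i$ solve \eqref{eq:subprod}. We claim that $g_i=(k_i-c_i)/\zeta$ solves \eqref{eq:dyson}. With this choice, the upper left entry of $r_i$ is
\[
\frac{\zeta}{z-uk_j}=\frac{\omega_i}{\zeta(\omega_i-u)},
\]
and $\tr(b_ir_i)=g_i$ follows from \eqref{eq:Kc}. Consequently
\[
y_i=\frac{\omega_i\tilde\omega_i}{\zeta\xi}\,x_i,\qquad y_1y_2=\eta\tilde\eta\,x_1x_2.
\]
Therefore
\begin{equation}\label{eq:prodint}
-\log(1-\eta\tilde\eta\,x_1x_2)=\int_0^12\theta\,y_1M_{22}(\theta,1)\,d\theta,\qquad
M_{22}(\theta,1)=\frac{y_2}{1-\theta^2y_1y_2}.
\end{equation}
By Proposition~\ref{prop:model}, the series $y_1$ and $M_{22}(\theta,1)$ lie in $\cP_1(\rho)$ in the variables $\zeta,\xi$. Both are odd in $\zeta$ and odd in $\xi$. The odd part of $(\zeta-s)^{-1}$ is $\zeta/(z-s^2)$. So each of them is $\zeta\xi$ times an element of $\cP_1^+(\rho^2)$ in the variables $z,w$. By Lemma~\ref{lem:cones}, the series \eqref{eq:prodint} lies in $zw\,\cP_2^+$.

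The other terms of \eqref{eq:covprod} have the form
\begin{equation}\label{eq:other}
\iint\frac{\omega_i}{(\omega_i-s)^2}\,\frac{\tilde\omega_i}{(\tilde\omega_i-t)^2}\,d\Lambda_i(s,t).
\end{equation}
Let $s>0$. By Proposition~\ref{prop:model}(i) and Lemma~\ref{lem:cones}(iii), the odd function
\[
\frac\zeta{z-sk_j}=\frac1{\zeta-s(c_j/\zeta+g_j)}
\]
is the Cauchy transform in $\zeta$ of a probability measure. Hence $(z-sk_j)^{-1}=\int(z-v)^{-1}d\nu_s(v)$ for a probability measure $\nu_s$ on $[0,\infty)$, whose support is uniformly bounded for bounded $s$. It follows that
\[
\frac{\omega_i}{(\omega_i-s)^2}=z\cdot\frac1{z-sk_j}\cdot\frac{k_j}{z-sk_j}
=z\int\frac{d\nu_s(v)}{z-v}\cdot\frac1s\int\frac{v\,d\nu_s(v)}{z-v}.
\]
So the integrand of \eqref{eq:other} lies in $zw\,\cP_2^+(\rho')$ for a fixed $\rho'$. This extends to $s=0$ or $t=0$ by continuity. Lemma~\ref{lem:cones}(i) completes the proof.
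\end{proof}

\section{Random matrices}\label{sec:matrices}

\subsection{A variance bound}

Put $\|Z\|_2^2=N^{-1}\Tr(Z^*Z)$. Phases do not affect our statistics, so we may take the $U_i$ Haar distributed on $SU(N)$. We use the Poincar\'e inequality on $SU(N)^d$ with the Hilbert--Schmidt metric. There is an absolute constant $c$ such that
\begin{equation}\label{eq:poincare}
\Var F\le\frac cN\,\E|\nabla F|^2
\end{equation}
for every Lipschitz function $F$, see \cite[Section~4.4 and Appendix~F]{AGZ}.

\begin{lemma}\label{lem:var}
Let $\Phi$ be a convex function on the Hermitian matrices, let $Q$ be any subgradient of $\Phi$ at $X_I$, and let $h\in C^1(\R)$. Then
\[
\Var\bigl(\Phi(X_I)-\Tr h(X_I)\bigr)\le c\sum_{i\in I}\E\bigl\|[Q-h'(X_I),X_i]\bigr\|_2^2.
\]
In particular,
\begin{equation}\label{eq:varC1}
\Var\Tr h(X_I)\le4cdC_0^2\,\E\|h'(X_I)\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
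As a function of the unitaries, $\Phi(X_I)$ is Lipschitz and hence differentiable almost everywhere. Fix a point of differentiability and a subgradient $Q$ there. The function $\Phi(X_I)-\Tr(QX_I)$ has a minimum at this point, so its two terms have the same gradient.

Put $Z=Q-h'(X_I)$. For traceless skew-Hermitian $V$, the derivative of $\Phi(X_I)-\Tr h(X_I)$ along $U_i\mapsto e^{sV}U_i$ is therefore $\Tr(V[X_i,Z])$. So the squared norm of the gradient is $N\sum_i\|[Z,X_i]\|_2^2$, whichever $Q$ is chosen. Apply \eqref{eq:poincare}. For \eqref{eq:varC1} take $\Phi=0$.
\end{proof}

\subsection{Smooth test functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:MSS}, the $X_i$ converge to variables $a_i$ which are free of second order. The spectrum of each $X_i$ is deterministic, so $C_{a_i,a_i}=0$. Theorem~\ref{thm:addstable} and \eqref{eq:poly} give a unique compactly supported positive measure $\Lambda_{I,J}$ for which \eqref{eq:main} holds for polynomials. To pass to $C^2$ functions, approximate them by polynomials in the $C^2$ norm on a large interval and use \eqref{eq:varC1}.

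Suppose that $f\in C^2(\R)$ is convex and vanishes on $\Delta_I$. By \eqref{eq:varC1}, the limiting variance of $\Tr f(X_I)$ is at most a constant times $\int(f')^2d\mu_I=0$. Taking $g(t)=t^2/2$ we get $\iint f''(s)\,d\Lambda_{I,J}=0$. So the first marginal is supported in $\Delta_I$. In the same way the second is supported in $\Delta_J$.

The total mass is the coefficient of $z^{-2}w^{-2}$ in $-\log\det(1-\mathbf xE_L)$. The leading term of $x_i$ is $\Var(\mu_i)/(zw)$, and this gives \eqref{eq:mass}.

Finally, replace some summands of $X_J$ by independent copies. The subordination series do not change, and the replaced indices leave the set $L$. By \eqref{eq:covsum}, the covariance series changes from $\Psi(1,\dots,1)$ to $\Psi(\theta)$, where $\theta_i=0$ at the replaced indices and $\theta_i=1$ elsewhere. By Corollary~\ref{cor:det}, the difference of the two measures is positive.
\end{proof}

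\begin{proof}[Proof of Theorem~\ref{thm:prod}]
Put $\Pi_k=B_1U_1\cdots U_{k-1}B_k$ and $P_k=\Pi_k^*\Pi_k$. The spectra of all $P_k$ lie in a fixed interval $[\delta,\delta^{-1}]$ with $\delta>0$. Moreover
\[
\Tr P_{k+1}^m=\Tr\bigl(P_k\cdot U_kB_{k+1}B_{k+1}^*U_k^*\bigr)^m.
\]
The two factors on the right are independent. The second is unitarily invariant and has deterministic spectrum. By induction, Theorems~\ref{thm:MSS} and \ref{thm:mulstable} show that $P_d$ has a second order limit distribution satisfying \eqref{eq:polyprod}, for a compactly supported positive measure $\Lambda_0$ on $[0,\infty)^2$.

For $h\in C^1$, the function $\Tr h(P_d)$ of the unitaries has Lipschitz constant at most $C'\sqrt N\max_{[\delta,\delta^{-1}]}|h'|$, where $C'$ depends only on $d$ and $C_0$. By \eqref{eq:poincare} and polynomial approximation, the right side of \eqref{eq:polyprod} gives the limiting covariance for all $f,g\in C^2([0,\infty))$.

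Let $\psi\ge0$ be smooth on $[0,\infty)$ and supported in $[0,\delta]$. Choose $f$ with $f'(s)=s^{-1}\int_0^s\psi$. On $[\delta,\infty)$ it is an affine function of $\log s$, so $\Tr f(P_d)$ is deterministic. Taking $g(t)=t$ we obtain $\iint\psi(s)\,d\Lambda_0=0$. By symmetry, $\Lambda_0$ is supported in $[\delta,\infty)^2$.

We may therefore apply the formula to $f\circ\log$ and $g\circ\log$, modified near zero. Since $(s(f\circ\log)'(s))'=f''(\log s)/s$, the theorem holds with $\Lambda$ the image of $(st)^{-1}d\Lambda_0(s,t)$ under $(s,t)\mapsto(\log s,\log t)$.
\end{proof}

\subsection{General convex statistics}

Atoms of $\mu_I$ need some care. Realize the $a_i$ as free selfadjoint operators in a von Neumann algebra with a faithful normal tracial state. For every $t\in\R$ and $i\in I$ there is a real number $\gamma$ with
\begin{equation}\label{eq:atom}
1_{\{t\}}(a_I)(a_i-\gamma)=0.
\end{equation}
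Indeed, by \cite[Theorem~7.4]{BV}, an atom $t$ of $\mu\boxplus\nu$ has the form $t=\gamma+\gamma'$ and has mass $\mu(\{\gamma\})+\nu(\{\gamma'\})-1$. The meet of the two eigenprojections has at least this trace and lies below the eigenprojection of the sum, so these projections coincide. Apply this to $a_i$ and $a_I-a_i$. If $t$ is not an atom, any $\gamma$ will do.

\begin{lemma}\label{lem:approx}
Let $\Phi_N$ be a convex statistic of $X_I$. There are convex functions $h\in C^2(\R)$ for which $\limsup_N\Var(\Phi_N-\Tr h(X_I))$ is arbitrarily small.
\end{lemma}

\begin{proof}
Write $X=X_I$ and fix $\varepsilon>0$. We choose points $t_1,\dots,t_m$, a constant $C_1$, a subgradient $Q$ commuting with $X$, and for each small $\delta>0$ a convex function $h\in C^2(\R)$. With
\[
Z=Q-h'(X),\qquad Z_l=Z\,1_{[t_l-\delta,t_l+\delta]}(X),\qquad Z_0=Z-\sum_{l=1}^mZ_l,
\]
they will satisfy
\begin{equation}\label{eq:Z}
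\|Z\|\le C_1,\qquad\limsup_N\E\|Z_0\|_2^2\le4\varepsilon^2.
\end{equation}

First let $\Phi_N=\Tr f(X)$. This is a convex function of $X$, with subgradient $Q=f'_+(X)$. Let $h$ be the convolution of $f$ with a smooth probability density on $[-\delta,\delta]$. Then
\[
|f_+'(s)-h'(s)|\le f'_+(s+\delta)-f_+'(s-\delta).
\]
Let the $t_l$ be the points of $[-dC_0-1,dC_0+1]$ where $f'_+$ jumps by more than $\varepsilon$. On $[-dC_0,dC_0]$ the right side is bounded uniformly in $\delta\le1$. For small $\delta$ it is at most $2\varepsilon$ outside the intervals $[t_l-\delta,t_l+\delta]$. This gives \eqref{eq:Z}.

Next let $\Phi_N=\lambda_1(X)+\dots+\lambda_k(X)$ with $k/N\to\alpha$. By Ky Fan's maximum principle this is convex, and a projection $Q$ onto $k$ top eigenvectors is a subgradient. Take $m=1$ and choose $t_1$ with
\[
\mu_I((t_1,\infty))\le\alpha\le\mu_I([t_1,\infty)).
\]
Let $h'$ increase from $0$ to $1$ within $[t_1-\delta,t_1+\delta]$. Then $\|Z\|\le1$. Let $n_+$ count the eigenvalues greater than $t_1+\delta$, and $n_-$ those at least $t_1-\delta$. The rank of $Z_0$ is at most $(n_+-k)_++(k-n_-)_+$. The spectral distribution of $X$ converges to $\mu_I$ in probability, so the expected rank is $o(N)$. Again \eqref{eq:Z} holds.

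Let $\chi_l:\R\to[0,1]$ be continuous, equal to $1$ on $[t_l-\delta,t_l+\delta]$ and supported in $[t_l-2\delta,t_l+2\delta]$. Let $\gamma_{il}$ be the number in \eqref{eq:atom} for $t=t_l$. Since $Z_l$ is Hermitian and $Z_l=Z_l\chi_l(X)$,
\[
\|[Z,X_i]\|_2\le2C_0\|Z_0\|_2+2C_1\sum_{l=1}^m\|\chi_l(X)(X_i-\gamma_{il})\|_2.
\]
By asymptotic freeness, $\E\|\chi_l(X)(X_i-\gamma_{il})\|_2^2$ converges to $\|\chi_l(a_I)(a_i-\gamma_{il})\|_2^2$. By \eqref{eq:atom} this limit tends to zero with $\delta$. So for small $\delta$, Lemma~\ref{lem:var} bounds the upper limit of the variance by a constant times $\varepsilon^2$, where the constant depends only on $d$ and $C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:assoc}]
Consider the seminorm $\limsup_N\Var(\,\cdot\,)^{1/2}$ on sequences of random variables. By Lemma~\ref{lem:approx}, every convex statistic is a limit of statistics $\Tr h(X_I)$ with convex $h\in C^2(\R)$. By \eqref{eq:varC1}, these are limits of traces of polynomials. Centered traces of polynomials are asymptotically jointly Gaussian by Theorem~\ref{thm:MSS}.

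Covariances and characteristic functions are continuous with respect to the $L^2$ distance. So the centered convex statistics converge to a Gaussian vector, and their covariances converge as well. Each limiting covariance is a limit of numbers \eqref{eq:main} with convex $f$ and $g$, and is therefore nonnegative. The last assertion is Pitt's theorem \cite{Pitt} that a Gaussian vector with nonnegative covariances is associated.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Two symmetries}

Let $\mu_1=\mu_2=\frac12(\delta_{-1}+\delta_1)$ and $I=J=\{1,2\}$. Then $\sigma_i=\delta_0$, and both subordination series equal the solution $\omega\sim z$ of $z=\omega+1/\omega$. Formula \eqref{eq:covsum} becomes
\[
C(z,w)=\sum_{k\ge1}\frac1{k(\omega\tilde\omega)^{2k}}.
\]
Compare this with $\log(z-2\cos\phi)=\log\omega-\sum_{n\ge1}2\cos(n\phi)/(n\omega^n)$. For polynomials $f,g$ the limiting covariance is $\sum_k4k\hat f_{2k}\hat g_{2k}$, where $\hat f_n=\pi^{-1}\int_0^\pi f(2\cos\phi)\cos n\phi\,d\phi$. Two integrations by parts show that $\Lambda_{I,I}$ has, at the point $(2\cos\alpha,2\cos\beta)$, the density
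\[
\frac1{\pi^2}\sum_{k\ge1}\frac{s_k(\alpha)s_k(\beta)}k,\qquad
s_k(\alpha)=\frac{\sin(2k-1)\alpha}{2k-1}-\frac{\sin(2k+1)\alpha}{2k+1}.
\]
All terms after the first change sign. By Theorem~\ref{thm:main} the sum is nonnegative on $[0,\pi]^2$.

\subsection{Convexity is necessary}\label{ssec:necessary}

Let $\mu_1=\frac12(\delta_{s-\varepsilon}+\delta_{s+\varepsilon})$ and $\mu_2=\frac12(\delta_{-\varepsilon}+\delta_\varepsilon)$. For $I=J=\{1,2\}$, the measure $\Lambda_{I,I}$ has mass $\varepsilon^4$ and lives on $[s-2\varepsilon,s+2\varepsilon]^2$. The limiting covariance of $f,g\in C^2(\R)$ is therefore
\[
\varepsilon^4\bigl(f''(s)g''(s)+o(1)\bigr)\qquad\text{as }\varepsilon\to0.
\]
So a function $f\in C^2(\R)$ has nonnegative limiting covariance with $t\mapsto t^2$ for all $\mu_1,\mu_2$ if and only if it is convex.

\begin{thebibliography}{99}

\bibitem{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

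\bibitem{ALS} O.~Arizmendi, L.~Lionni and S.~Sigarreta, The second order $R$ transform for products of free operators, arXiv:2611.36275.

\bibitem{BB} S.~T. Belinschi and H.~Bercovici, A new approach to subordination results in free probability, \emph{J. Anal. Math.} 101 (2007), 357--365.

\bibitem{BN} S.~T. Belinschi and A.~Nica, On a remarkable semigroup of homomorphisms with respect to free multiplicative convolution, \emph{Indiana Univ. Math. J.} 57 (2008), 1679--1713.

\bibitem{BV} H.~Bercovici and D.~Voiculescu, Regularity questions for free convolution, \emph{Oper. Theory Adv. Appl.} 104 (1998), 37--47.

\bibitem{CMSS} B.~Collins, J.~A. Mingo, P.~\'Sniady and R.~Speicher, Second order freeness and fluctuations of random matrices III. Higher order freeness and free cumulants, \emph{Doc. Math.} 12 (2007), 1--70.

\bibitem{DM} M.~Diaz and J.~A. Mingo, On the analytic structure of second-order non-commutative probability spaces and functions of bounded Fr\'echet variation, \emph{Random Matrices Theory Appl.} 12 (2023).

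\bibitem{DMB} M.~Diaz, J.~A. Mingo and S.~T. Belinschi, On the global fluctuations of block Gaussian matrices, \emph{Probab. Theory Related Fields} 176 (2020), 599--648.

\bibitem{Haa} U.~Haagerup, On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables, \emph{Fields Inst. Commun.} 12 (1997), 127--148.

\bibitem{Hu} Y.~Hu, It\^o--Wiener chaos expansion with exact residual and correlation, variance inequalities, \emph{J. Theoret. Probab.} 10 (1997), 835--848.

\bibitem{KR} S.~Karlin and Y.~Rinott, Classes of orderings of measures and related correlation inequalities I, \emph{J. Multivariate Anal.} 10 (1980), 467--498.

\bibitem{Leh} F.~Lehner, On the computation of spectra in free probability, \emph{J. Funct. Anal.} 183 (2001), 451--471.

\bibitem{LS} F.~Lehner and K.~Szpojankowski, Free integral calculus I, arXiv:2311.04039.

\bibitem{Maa} H.~Maassen, Addition of freely independent random variables, \emph{J. Funct. Anal.} 106 (1992), 409--438.

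\bibitem{MSS} J.~A. Mingo, P.~\'Sniady and R.~Speicher, Second order freeness and fluctuations of random matrices II. Unitary random matrices, \emph{Adv. Math.} 209 (2007), 212--240.

\bibitem{MS} J.~A. Mingo and R.~Speicher, \emph{Free Probability and Random Matrices}, Fields Institute Monographs 35, Springer, 2017.

\bibitem{PV} L.~Pastur and V.~Vasilchuk, On the law of addition of random matrices: covariance and the central limit theorem for traces of resolvent, \emph{CRM Proc. Lecture Notes} 42 (2007), 399--416.

\bibitem{Pitt} L.~D. Pitt, Positively correlated normal variables are associated, \emph{Ann. Probab.} 10 (1982), 496--499.

\bibitem{Soo} C.-X. Soong, Higher-order convex orders under free additive convolution, arXiv:2609.35901.

\bibitem{SW} R.~Speicher and R.~Woroudi, Boolean convolution, \emph{Fields Inst. Commun.} 12 (1997), 267--279.

\bibitem{Voi} D.~Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory V. Noncommutative Hilbert transforms, \emph{Invent. Math.} 132 (1998), 189--227.

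\end{thebibliography}

\end{document}
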